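\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{Asymmetric homogeneous Euler flows and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $\alpha>2$ we construct rotational solutions of the stationary Euler equations in $\R^3\setminus\{0\}$ which are homogeneous of degree $-\alpha$ and have no continuous Euclidean symmetry. This answers a question of Abe. The solutions are of class $C^{k+1}$ whenever $k(\alpha-2)<1$. They depend on two free functions, and include both Beltrami flows and flows with a nonconstant Bernoulli function. For $\alpha=3$ we also obtain solutions with no discrete symmetry. The main tool is a weighted maximum principle for the vorticity equation, of the kind used by Chae to exclude discretely self-similar blow-up.\\
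\ \\
\noindent{\bf AMS Subject Classification Number:} 35Q31, 76B03, 35B50, 35C06\\
\noindent{\bf keywords:} stationary Euler equations, homogeneous solution, maximum principle, Beltrami flow
\end{abstract}

\section{The main theorems}

We study the stationary incompressible Euler equations in $\R^3\setminus\{0\}$,
$$
(E)\left\{\begin{aligned}&u\cdot\nabla u=-\nabla p,\\ &\dv u=0,\end{aligned}\right.
$$
for a velocity $u$ and a pressure $p$. In terms of the vorticity $\omega=\curl u$ and the Bernoulli function $B=p+\frac12|u|^2$, the first equation reads $u\times\omega=\nabla B$. A solution is {\em $(-\alpha)$-homogeneous} if
$$
u(rx)=r^{-\alpha}u(x),\qquad p(rx)=r^{-2\alpha}p(x)\qquad\forall r>0.
$$
It is {\em rotational} if $\omega\not\equiv0$, and it is a {\em Beltrami flow} if $u\times\omega\equiv 0$. We call it {\em asymmetric} if it is not invariant under any nontrivial one-parameter group of rigid motions.

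Homogeneity often forces further symmetry. For the Navier--Stokes equations, \v Sver\'ak \cite{sve} proved that every $(-1)$-homogeneous solution which is smooth away from the origin is one of Landau's axisymmetric solutions. Homogeneous solutions of (E) were studied by Luo and Shvydkoy \cite{luo-shv} in the plane and by Shvydkoy \cite{shv} in space (see \cite{asx} for $\alpha=1$ in higher dimensions). The irrotational ones are given by spherical harmonics. Solutions tangent to the spheres $|x|=\mathrm{const}$ are axisymmetric \cite{shv}, and so are $C^2$ solutions with $x\cdot\omega=0$ and nonconstant $B$ \cite{abe}. For $0\le\alpha\le2$ there is no rotational axisymmetric $C^2$ solution \cite{shv}. For every $\alpha\notin[0,2]$, on the other hand, Abe \cite{abe} constructed rotational axisymmetric solutions, which belong to $C^1(\R^3\setminus\{0\})$ if $\alpha>2$ and are continuous weak solutions if $\alpha<0$. Axisymmetric Beltrami flows of this type also serve as models of the solar magnetic field \cite{low-lou}. Abe points out in \cite[Section 1.2]{abe} that the existence of rotational {\em asymmetric} homogeneous solutions is unknown, and relates this question to Grad's conjecture on the symmetry of plasma equilibria \cite{gra}.

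In this paper we answer the question affirmatively in the whole range $\alpha\notin[0,2]$, in the regularity classes of \cite{abe}. The substantial case is $\alpha>2$, where the solution has a point singularity. The case $\alpha<0$ turns out to be elementary, and is treated in the last section. Our main result is as follows.

\begin{thm}\label{t1}
Let $\alpha>2$, and let $k\ge0$ be an integer with $k(\alpha-2)<1$. Then (E) has rotational asymmetric $(-\alpha)$-homogeneous solutions $(u,p)\in C^{k+1}(\R^3\setminus\{0\})$. There are such solutions which are Beltrami flows, and others with a nonconstant Bernoulli function.
\end{thm}

\noindent{\em Remark 1.1 } The value $k=0$ is allowed for every $\alpha>2$, and any finite order of smoothness is reached for $\alpha$ close to $2$. We do not obtain $C^\infty$ solutions. We do not treat the range $0\le\alpha\le2$, in which Shvydkoy's conjecture \cite{shv} predicts that there is no rotational solution at all.\\

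Theorem \ref{t1} comes from a more precise statement, in which two functions are prescribed. On the unit sphere $S$ we write $u=v+fx$ with $v$ tangent to $S$, and set
$$
\Sigma=\{x\in S\,|\,f(x)=0\}.
$$
For our solutions the cone over $\Sigma$ consists of the points where the streamlines are farthest from the origin. For a function on $S$, the symbol $\nabla$ denotes the tangential gradient. A function or a vector field is {\em $m$-fold symmetric} if it is invariant under the rotation by $2\pi/m$ about the $x_3$-axis.

\begin{thm}\label{t2}
Let $\alpha$ and $k$ be as in Theorem \ref{t1}. There exist $N,m_0\in\mathbb N$ and $\eps_0>0$ with the following property. Let $m\ge m_0$, and let $g,h$ be $m$-fold symmetric functions on $S$ with
$$
\|g\|_{C^{k+2}(S)}+\|h\|_{C^{k+2}(S)}\le\eps_0 .
$$
Then (E) has a rotational, $m$-fold symmetric, $(-\alpha)$-homogeneous solution in $C^{k+1}(\R^3\setminus\{0\})$ for which $\Sigma$ consists of $N$ disjoint graphs $\Sigma_1,\dots,\Sigma_N$ over the equator, and
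\begin{equation}\label{data}
u\cdot\nabla f<0,\qquad B=h,\qquad \frac{\omega\cdot\nabla f}{u\cdot\nabla f}=c_j+g\qquad\mbox{on }\Sigma_j
\end{equation}
with some constants $c_j>0$. If $h=0$, then $u$ is a Beltrami flow.
\end{thm}

The proof alternates between transporting the vorticity along streamlines and recovering the velocity from it. This scheme goes back to Grad and Rubin \cite{gra-rub}, and underlies the existence theorems of \cite{lor,bin,alb,knw}; the data in (\ref{data}) are analogous to Alber's inflow data \cite{alb}. In those works the vorticity is small, and is carried along streamlines on which the velocity is regular. Here it is not small, and the streamlines run into the singular point, near which the stretching is unbounded.

We handle this with an idea of Chae \cite{cha}. In the vorticity equation for discretely self-similar solutions, the scaling and a suitable weight produce a zeroth order term which dominates the stretching term in the far field. A maximum principle then applies, although there is no viscosity. In our problem the homogeneity produces the zeroth order term $(\alpha+1)f$. At the ends of the streamlines the adverse stretching rate is only $\alpha|f|$, and an exponential weight takes care of the rest of the sphere. While in \cite{cha} the maximum principle yields a Liouville theorem, here it yields the uniqueness, continuity and compactness needed for a fixed point argument. The smallness in that argument comes from taking $m$ large, a device used by Elling \cite{ell} for self-similar spirals in the plane.

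The solutions of Theorem \ref{t2} keep a finite group of rotations. Applying the same maximum principle near the dipole, we can remove this as well when $\alpha=3$.

\begin{thm}\label{t3}
There exists a rotational $(-3)$-homogeneous solution of (E) in $C^1(\R^3\setminus\{0\})$ such that the only $Q\in O(3)$ with $u\circ Q=Qu$ or $u\circ Q=-Qu$ is the identity.
\end{thm}

\section{Proof of the Main Theorems}

We fix $\alpha>2$ and $k$ as in Theorem \ref{t1}, and set
$$
n=\alpha-2,\qquad \Lambda=n(n+1),\qquad q=1+\frac2n .
$$
A {\em velocity} means a vector field homogeneous of degree $-\alpha$, and a {\em vorticity} one of degree $-\alpha-1$. Both are identified with their restrictions to $S$. They are {\em solenoidal} if their divergence vanishes in $\R^3\setminus\{0\}$ in the sense of distributions. We denote by $\|\cdot\|_i$ and $\|\cdot\|_{i,\delta}$ norms of $C^i(S)$ and $C^{i,\delta}(S)$ which are invariant under $O(3)$. For a velocity $u=v+fx$ we have on $S$
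\begin{equation}\label{dc}
\dv u=\dv_Sv-nf,\qquad \curl u=(\curl_Sv)\,x-x\times\big((n+1)v+\nabla f\big),
\end{equation}
and a vorticity $\xi+\sigma x$, with $\xi$ tangent, is solenoidal if and only if $\dv_S\xi=(n+1)\sigma$. For a solenoidal velocity, the interior Schauder estimates for $-\Delta u=\curl\curl u$ in a spherical shell give
\begin{equation}\label{sch}
\|u\|_{i+1,\delta}\le C\big(\|\curl u\|_{i,\delta}+\|u\|_{L^2(S)}\big),\qquad i\ge0,\quad 0<\delta<1.
\end{equation}

Let $(\theta,\varphi)$ be spherical coordinates, $\mu=\cos\theta$ and $s=\sin\theta=\sqrt{1-\mu^2}$. A prime denotes $d/d\mu$. An axisymmetric solenoidal velocity has the form
\begin{equation}\label{ax}
U=-w'x+\frac{nw}{s}e_\theta+\frac Gs e_\varphi ,
\end{equation}
where $w(\mu)$ and $G(\mu)$ vanish at $\mu=\pm1$. We call $w$ its stream function. By (\ref{dc}),
\begin{equation}\label{axc}
\curl U=-G'x+\frac{(n+1)G}{s}e_\theta-\Big(sw''+\frac{\Lambda w}{s}\Big)e_\varphi .
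\end{equation}
Let $\cY$ be the space of continuous functions on $[-1,1]$ vanishing at $\pm1$, and let
$$
\cX=\{w\in C^1[-1,1]\cap C^2(-1,1)\,|\,w(\pm1)=0,\ sw''\in\cY\},\qquad \|w\|_\cX=\sup|sw''|.
$$
Since $1/s$ is integrable, $w\mapsto sw''$ is an isomorphism of $\cX$ onto $\cY$, and $\cX$ embeds compactly in $C^1[-1,1]$. If $U\in C^1$, then $w\in\cX$, because $\nabla(U\cdot x)=sw''e_\theta$. Conversely, if $w\in\cX$ and $G\in C^1[-1,1]$, then $U\in C^1$ and
\begin{equation}\label{c1}
\|U\|_1\le C\big(\|w\|_\cX+\sup|G'|\big).
\end{equation}
Indeed, $se_\theta$ and $se_\varphi$ are smooth fields vanishing at the poles, and each of the functions $A=w/s^2$, $A=G/s^2$ is continuous on $[-1,1]$ with $s^2A'\in\cY$.

Suppose that all zeros of $w\in\cX$ in $[-1,1]$ are simple, and that $w$ has $N$ nodal intervals. For $b\in\R^N$ we put
$$
\lambda_{w,b}=b_j|w|^{1/n}\quad\mbox{on the $j$-th nodal interval},
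$$
and we let $U_{w,b}$ be the field (\ref{ax}) with $G=\frac n{n+1}\lambda_{w,b}w$. Then $G'=\lambda_{w,b}w'$. Hence $U_{w,b}\in C^1$ depends continuously on $(w,b)$, and by (\ref{axc})
\begin{equation}\label{F}
\curl U_{w,b}=\lambda_{w,b}U_{w,b}-\cF(w,b)e_\varphi,\qquad
\cF(w,b):=sw''+\Big(\Lambda+\frac{n}{n+1}\lambda_{w,b}^2\Big)\frac ws .
\end{equation}
When all $b_j$ are equal, $\cF=0$ is the equation of \cite{low-lou,abe}. We allow different constants in order to make the linearization surjective.

The theorems follow from four lemmas. The first provides a background flow.

\begin{lem}\label{l1}
There exist $N$, a function $w_0\in\cX$ with simple zeros and $N$ nodal intervals, and $b^0\in(0,\infty)^N$ such that $\cF(w_0,b^0)=0$. Moreover, there is a continuous map $E\mapsto(w(E),b(E))\in\cX\times\R^N$, defined near $0\in\cY$ and equal to $(w_0,b^0)$ at $0$, such that $\cF(w(E),b(E))=-E$.
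\end{lem}

Let $u_0=U_{w_0,b^0}=v_0+f_0x$. In what follows, up to Lemma \ref{l3}, we use only that $\cF(w_0,b^0)=0$ and that the zeros of $w_0$ are simple. From $\curl u_0=\lambda_{w_0,b^0}u_0$ and (\ref{dc}) we get
\begin{equation}\label{mon}
\nabla f_0=\lambda_{w_0,b^0}\,x\times v_0-(n+1)v_0,\qquad v_0\cdot\nabla f_0=-(n+1)|v_0|^2 .
\end{equation}
For a velocity $u=v+fx$, let $Du$ be its Jacobian matrix, and let $|Dv|$ be the operator norm of the Jacobian of the $0$-homogeneous extension of $v$. We consider on $S$ the equation
\begin{equation}\label{tr}
v\cdot\nabla W=MW,\qquad\mbox{where}\quad M=f\quad\mbox{or}\quad M=(\alpha+1)fI+Du ,
\end{equation}
understood along the orbits of $v$. In the first case $W$ is a scalar, and (\ref{tr}) says that its $(-1)$-homogeneous extension is constant on streamlines. In the second case $W$ is a vorticity, and (\ref{tr}) is the vorticity equation $u\cdot\nabla W=W\cdot\nabla u$.

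The set $Z=\{v_0=0\}=\{w_0=0\}$ consists of the poles and $N-1$ circles. On $Z$ we have $f_0\neq0$ and $\nabla f_0=0$. By (\ref{ax}), $Dv_0$ acts there as a symmetric map of the tangent plane, with eigenvalues $nf_0,\,0$ on the circles and $\frac n2f_0,\,\frac n2f_0$ at the poles. Furthermore, on $Z$ we have $Du_0\,x=-\alpha f_0x$, and $Du_0=f_0I+Dv_0$ on the tangent plane. For both choices of $M$ we conclude that, as quadratic forms,
$$
(\operatorname{sgn}f_0)M-k|Dv_0|\ge(1-kn)|f_0|>0\qquad\mbox{on }Z .
$$
Away from $Z$ we have $v_0\cdot\nabla f_0<0$ by (\ref{mon}). By compactness there are a large $\gamma>0$ and small $a,\eta>0$ such that every $u$ in
$$
\cB=\{\mbox{solenoidal velocities }u\in C^1\,|\ \|u-u_0\|_1\le\eta\}
$$
satisfies
\begin{align}
\pm M-\gamma\,v\cdot\nabla f&\ge k|Dv|+a&&\mbox{on }\{\pm f\ge0\},\label{dom}\\
v\cdot\nabla f&\le-a&&\mbox{on }\{|f|\le a\}.\label{cross}
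\end{align}

Since $|w_0|$ is strictly concave on each nodal interval, $\{f_0=0\}$ consists of $N$ circles. We fix smooth functions $\psi_1(\mu),\dots,\psi_N(\mu)$ with disjoint supports in $\{|f_0|<a/2\}$, such that $\psi_j=1$ near the $j$-th circle, and we put $\psi=\sum\psi_j$. We decrease $\eta$ so that for every $u\in\cB$:
\begin{itemize}
\item $\Sigma$ consists of $N$ graphs $\Sigma_j\subset\{\psi_j=1\}$ over the equator, and $|f|\le a$ on the support of $\psi$;
\item if $u$ is axisymmetric, its stream function has simple zeros and $N$ nodal intervals.
\end{itemize}
Finally we fix $\delta\in(0,1)$ with $\delta L\le a/2$, where $L=\sup_{u\in\cB}\sup_S|Dv|$.

\begin{lem}\label{l2}
Let $u\in\cB$, and let $W_*$ be continuous on $S$. Then (\ref{tr}) has exactly one bounded solution with $W=W_*$ on $\Sigma$, and it satisfies $\sup|W|\le C\|W_*\|_0$. If $0\le i\le k$ and $\|u\|_{i,\delta}+\|M\|_{i,\delta}\le A$, then
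\begin{equation}\label{hol}
\|W\|_{i,\delta}\le C(A)\|W_*\|_{i,\delta}.
\end{equation}
On sets where $\|M\|_{0,\delta}+\|W_*\|_{0,\delta}$ is bounded, the map $(u,W_*)\mapsto W$ is continuous from $C^1\times C^0$ to $C^0$.
\end{lem}

We denote by $\lambda[u,g]$ the scalar solution with the data $g$, and by $W[u,h]$ the vector solution with the data
\begin{equation}\label{wd}
W_*=\psi\,\frac{(\nabla h-2\alpha hx)\times\nabla f}{v\cdot\nabla f}.
\end{equation}
For $0\le i\le k$ the estimate (\ref{hol}) gives
\begin{equation}\label{two}
\|\lambda[u,g]\|_{i,\delta}\le C(\|u\|_{i,\delta})\|g\|_{i,\delta},\qquad
\|W[u,h]\|_{i,\delta}\le C(\|u\|_{i+1,\delta})\|h\|_{i+1,\delta}.
\end{equation}
If $U\in\cB$ is axisymmetric with stream function $w$, then $v\cdot\nabla w=nfw$, so that $\lambda_{w,b}$ solves the scalar equation. By uniqueness,
\begin{equation}\label{id}
\lambda_{w,b}=\lambda[U,g_{w,b}],\qquad g_{w,b}:=\sum_jc_j\psi_j,\qquad c_j:=b_j\max|w|^{1/n},
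\end{equation}
where the maximum is taken over the $j$-th nodal interval.

\begin{lem}\label{l3}
Let $u\in\cB\cap C^{1,\delta}$ and $g,h\in C^2(S)$. Then $\lambda[u,g]u$ and $W[u,h]$ are solenoidal vorticities. Moreover, $u\times W[u,h]=\nabla B$ for a $(-2\alpha)$-homogeneous function $B\in C^1(\R^3\setminus\{0\})$ with $B=h$ on $\Sigma$.
\end{lem}

\begin{lem}\label{l4}
Let $\Omega\in C^{i,\delta}$ be a solenoidal vorticity. If $n$ is an integer, assume that $\dv_S(x\times\Omega)$ is orthogonal to the spherical harmonics of degree $n$. Then there is a solenoidal velocity $\cK\Omega$ with $\curl\cK\Omega=\Omega$. The operator $\cK$ is linear, commutes with rotations, and satisfies
$$
\|\cK\Omega\|_{L^2(S)}\le C\|\Omega\|_0,\qquad\|\cK\Omega\|_{i+1,\delta}\le C\|\Omega\|_{i,\delta}.
$$
\end{lem}

\noindent{\em Remark 2.1 } By Lemma \ref{l3}, if $\curl u=\lambda[u,g]u+W[u,h]$, then $u$ and $p=B-\frac12|u|^2$ form a $(-\alpha)$-homogeneous solution of (E). The first term on the right will not be small, but by (\ref{two}) it is as smooth as $u$. The second term loses a derivative, but it is small with $h$.\\
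\ \\
\noindent{\bf Proof of Lemma \ref{l1} }

\noindent{\em \underline{(A) Construction of $w_0$:} } Let $N>2\Lambda$ be odd, $\mu_j=-1+2j/N$ and $I_j=(\mu_{j-1},\mu_j)$. For $y\in H^1_0(I_j)$ we have
$$
y(\mu)^2\le\operatorname{dist}(\mu,\partial I_j)\int_{I_j}y'^2\le s^2\int_{I_j}y'^2 .
$$
Therefore the form $\int_{I_j}(y'^2-\Lambda s^{-2}y^2)$ is coercive, and $\int s^{-2}y^2$ and $\int s^{-2}|y|^{q+1}$ are sequentially weakly continuous by dominated convergence. Minimizing the form under the constraint $\int s^{-2}|y|^{q+1}=1$, we find $y_j\ge0$ and $\beta_j>0$ with
$$
y_j''+s^{-2}(\Lambda y_j+\beta_jy_j^q)=0\quad\mbox{in }I_j .
$$
As $|y_j''|\le C/s$, we have $y_j\in C^1(\overline{I_j})$, and then $y_j''$ is bounded. By concavity $y_j$ is positive, with nonzero slopes at both ends. We set $w_0=(-1)^j\kappa_jy_j$ on $I_j$, choosing $\kappa_j>0$ successively so that $w_0'$ is continuous. Since $y_j''$ vanishes at the interior nodes, $w_0\in\cX$. Defining $b_j^0>0$ by $\frac n{n+1}(b^0_j)^2\kappa_j^{q-1}=\beta_j$, we obtain $\cF(w_0,b^0)=0$.\\

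\noindent{\em \underline{(B) Nondegeneracy on the middle interval:} } Put
$$
V=\frac n{n+1}\lambda_{w_0,b^0}^2,\qquad \mathcal L\phi=\phi''+s^{-2}(\Lambda+qV)\phi .
$$
We claim that, for large $N$, the problem $\mathcal L\phi=0$ on $(-1/N,1/N)$, $\phi(\pm1/N)=0$, has only the zero solution. The function $Y_N(z)=|w_0(z/N)|$, normalized to have maximum $1$ on $[-1,1]$, solves
$$
\frac{d^2Y_N}{dz^2}+\frac{N^{-2}\Lambda Y_N+\nu_NY_N^q}{1-z^2/N^2}=0,\qquad Y_N(\pm1)=0,
$$
with some $\nu_N>0$. Concavity gives $Y_N\ge(1-|z|)/2$, and testing with $\cos(\pi z/2)$ shows that $\nu_N$ is bounded. Suppose that the claim fails for infinitely many $N$. Along a subsequence $Y_N\to Y$ in $C^2$, where $Y_{zz}+\nu Y^q=0$, $Y(\pm1)=0$ and $\max Y=1$; in particular $Y_z(\pm1)\ne0$. The rescaled functions $\phi$, normalized to have slope $1$ at $z=-1$, converge to a nonzero solution of
$$
\phi_{zz}+q\nu Y^{q-1}\phi=0,\qquad\phi(\pm1)=0 .
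$$
This equation has the solutions $\ell_1Y_z+\ell_2(zY_z+nY)$, whose values at $\pm1$ are $(\ell_1\pm\ell_2)Y_z(\pm1)$. These vanish only if $\ell_1=\ell_2=0$. Thus we have found all solutions, and we reach a contradiction. We fix $N$ for which the claim holds.\\

\noindent{\em \underline{(C) Surjectivity:} } Let $\chi_j$ be a continuous cut-off equal to $1$ near $\overline{I_j}$ and supported in a small neighborhood of it. For $w$ near $w_0$,
$$
\lambda_{w,b}^2\,\frac ws=\sum_j(-1)^jb_j^2\chi_j\,s^{q-1}\Big((-1)^j\frac ws\Big)_+^q .
$$
Since $q>1$ and $w\mapsto w/s$ is compact from $\cX$ to $\cY$, the map $\cF$ is $C^1$ near $(w_0,b^0)$, and $D_w\cF(w_0,b^0)=s\mathcal L$ is a Fredholm operator of index zero. If its kernel is trivial, it is onto. Otherwise the kernel is spanned by one function $\phi$, since the Wronskian of two of its elements is constant and vanishes at $\pm1$. Integration by parts then shows that the range is $\{E\in\cY\,|\,\int E\phi/s=0\}$. Now
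$$
\partial_{b_j}\cF(w_0,b^0)=\frac2{b_j^0}\mathbf 1_{I_j}\frac{Vw_0}s,\qquad\mathcal Lw_0=(q-1)\frac{Vw_0}{s^2},
$$
and
$$
(q-1)\int_{I_j}\frac{Vw_0\phi}{s^2}=\int_{I_j}(\phi\mathcal Lw_0-w_0\mathcal L\phi)=\big[w_0'\phi\big]_{\mu_{j-1}}^{\mu_j}.
$$
If all $\partial_{b_j}\cF$ belonged to the range, we would get $\phi(\mu_j)=0$ for all $j$, starting from $\phi(-1)=0$. By (B), $\phi$ would vanish on the middle interval, and hence everywhere. So in either case $D\cF(w_0,b^0)$ is onto, with a finite dimensional kernel. The inverse function theorem on a complement of the kernel completes the proof. $\square$\\
\ \\
\noindent{\bf Proof of Lemma \ref{l2} } Let $\Phi_t$ be the flow of $v$. By (\ref{cross}) an orbit meets $\Sigma$ at most once, passing transversally from $\{f>0\}$ to $\{f<0\}$. Let $\cO$ be the open set of points whose orbits meet $\Sigma$. For $x\in\cO$ we define $T(x)$ by $\Phi_{T(x)}x\in\Sigma$, and we put $T=\infty$ outside $\cO$. We argue on $\{f\ge0\}$, where $T\ge0$. The set $\{f\le0\}$ is treated in the same way, with time reversed.\\

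\noindent{\em \underline{(A) The maximum principle:} } Let $0\le t_1\le T(x)$ be finite. Suppose that along the orbit of $x$
$$
\dot y=\widetilde My+F(t),\qquad\mbox{where}\quad\widetilde M\ge M_{\min}-k|Dv|
$$
and $M_{\min}$ is the least eigenvalue of the symmetric part of $M$. By (\ref{dom}), the function $z=e^{-\gamma f}|y|$ satisfies $\dot z\ge az-|F|$ for almost every $t\in[0,t_1]$. Hence
\begin{equation}\label{mp}
|y(0)|\le C\Big(e^{-at_1}|y(t_1)|+\int_0^{t_1}e^{-at}|F(t)|\,dt\Big).
\end{equation}
On $\cO$ the solution $W$ is determined by its data, and (\ref{mp}) with $t_1=T(x)$ gives $|W|\le C\|W_*\|_0$. Outside $\cO$ we let $t_1\to\infty$, and find that a bounded solution must vanish. The extension of $W$ by zero is therefore the unique bounded solution.\\

\noindent{\em \underline{(B) Proof of (\ref{hol}):} } We may assume $\|W_*\|_{i,\delta}=1$. The flow and $T|_\cO$ are of class $C^1$, and of class $C^{i,\delta}$ if $i\ge1$. So $W$ is locally $C^{i,\delta}$ in $\cO$. On $\{|f|\le a\}$ we have $|T|\le1$, and the usual estimates for ordinary differential equations bound its local $C^{i,\delta}$ norms there by $C(A)$.

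We extend $W$, $M$ and $v$ as $0$-homogeneous functions. For $0\le l\le i$, let $W_l$ be the tensor of Cartesian derivatives $D^lW$ on $\cO$, and let $W_l=0$ on $S\setminus\cO$. Differentiating (\ref{tr}), we have along every orbit
$$
\dot W_l=M_lW_l+F_l .
$$
Here $M_l$ is $M$ minus the action of $Dv$ on each of the $l$ derivative indices, so that $M_l\ge M_{\min}-k|Dv|$. Further, $F_0=0$, and $F_l$ is linear in $W_0,\dots,W_{l-1}$, with coefficients which are derivatives of $v$ and $M$ of order at most $l$. Note that $\|M_l\|_{0,\delta}\le C(A)$.

We show by induction on $l$ that $\|W_l\|_{0,\delta}\le C(A)$. The induction hypothesis gives $\|F_l\|_{0,\delta}\le C(A)$, and then (\ref{mp}) bounds $\sup|W_l|$. Let $x,\tilde x\in\{f\ge0\}$ have geodesic distance $d$, so that $\Phi_tx$ and $\Phi_t\t\!x$ have distance at most $e^{Lt}d$.\footnote{Here and below the second orbit is that of $\tilde x$.} We may assume that $T(x)\le T(\tilde x)$, and that $t_1=T(x)$ is finite, since otherwise $W_l(x)=W_l(\tilde x)=0$. The difference $y(t)=W_l(\Phi_tx)-W_l(\Phi_t\tilde x)$ satisfies
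$$
|\dot y-M_l(\Phi_tx)y|\le C(A)(e^{Lt}d)^\delta .
$$
We also have $|y(t_1)|\le C(A)(e^{Lt_1}d)^\delta$. Indeed, $\Phi_{t_1}x\in\Sigma$, so this follows from the estimate on $\{|f|\le a\}$ if $e^{Lt_1}d\le a/\|\nabla f\|_0$, and from the boundedness of $W_l$ otherwise. Since $\delta L\le a/2$, the inequality (\ref{mp}) yields $|y(0)|\le C(A)d^\delta$. For two points on opposite sides of $\Sigma$, we use an intermediate point of $\Sigma$ on a shortest arc between them. This completes the induction.

We now use the following elementary fact, which is proved by integrating along segments.
\begin{itemize}
\item[$(*)$] If a continuous function is $C^1$ in an open set and vanishes outside it, and if its gradient extended by zero is continuous, then the function is $C^1$ everywhere.
\end{itemize}
It shows that $W_l=D^lW$ on all of $S$, which proves (\ref{hol}).\\

\noindent{\em \underline{(C) Continuity:} } Let $u^\nu\to u$ in $C^1$ and $W_*^\nu\to W_*$ in $C^0$, under the stated bounds. By (\ref{hol}), the solutions $W^\nu$ form a precompact set in $C^0$. Any limit solves (\ref{tr}) along the orbits of $v$. It equals $W_*$ on $\Sigma$, because by (\ref{cross}) every point of $\Sigma$ is a limit of zeros of $f^\nu$. By uniqueness the limit is $W$. $\square$\\
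\ \\
\noindent{\bf Proof of Lemma \ref{l3} } The streamlines of $u$ project radially onto the orbits of $v$. Thus each streamline in the open cone $\widehat\cO$ over $\cO$ crosses the cone $\widehat\Sigma$ over $\Sigma$ exactly once, and transversally. For $x\in\widehat\cO$ we write the crossing point as $R(x)\pi(x)$, with $R>0$ and $\pi\in\Sigma$, and we let $\tau(x)$ be the signed travel time from that point to $x$. The functions $R,\pi,\tau$ are $C^1$ and homogeneous of degrees $1,0,1+\alpha$. The first two are constant on streamlines, and $u\cdot\nabla\tau=1$. We have
$$
\frac{g(\pi(x))}{R(x)}=\frac1{|x|}\lambda[u,g]\Big(\frac x{|x|}\Big).
$$
Taking $g=1$, we see that $1/R$, extended by zero, is continuous in $\R^3\setminus\{0\}$. Hence so is $B=h(\pi)R^{-2\alpha}$, extended by zero.

We claim that
\begin{equation}\label{cleb}
W[u,h]=\nabla B\times\nabla\tau\qquad\mbox{in }\widehat\cO .
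\end{equation}
Let $X_t$ be the local flow of $u$. We have $B\circ X_t=B$, $\tau\circ X_t=\tau+t$ and $\det DX_t=1$, which give
$$
(\nabla B\times\nabla\tau)\circ X_t=DX_t\,(\nabla B\times\nabla\tau).
$$
So the right hand side of (\ref{cleb}) solves the vorticity equation along streamlines, and it has degree $-\alpha-1$. On $\Sigma$ we have $\nabla\tau=\nabla f/(v\cdot\nabla f)$. Since $B=|x|^{-2\alpha}h(x/|x|)$ on $\widehat\Sigma$, the vectors $\nabla B$ and $\nabla h-2\alpha hx$ differ on $\Sigma$ by a multiple of $\nabla f$. The data thus agree with (\ref{wd}), and (\ref{cleb}) follows.

From (\ref{cleb}) we get $u\times W[u,h]=\nabla B$ in $\widehat\cO$. As $W[u,h]$ is continuous and vanishes outside $\widehat\cO$, the fact $(*)$ shows that $B\in C^1$ and that this identity holds everywhere.

It remains to check that the two fields are solenoidal. Let $\chi$ be smooth, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $\nu>0$ the set $\{R\le2\nu\}\subset\widehat\cO$ is closed in $\R^3\setminus\{0\}$. Hence the fields
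$$
\chi(R/\nu)\frac{g(\pi)}R\,u
$$
and
$$
\nabla\big(\chi(R/\nu)B\big)\times\nabla\tau=\chi(R/\nu)W[u,h]-\frac{R}{2\alpha\nu}\chi'(R/\nu)\,h(\pi)\,W[u,1],
$$
extended by zero, are divergence free in $\R^3\setminus\{0\}$. As $\nu\to\infty$ they remain locally bounded, and converge pointwise to the vorticities $\lambda[u,g]u$ and $W[u,h]$. $\square$\\
\ \\
\noindent{\bf Proof of Lemma \ref{l4} } The number $\Lambda$ is an eigenvalue of $-\Delta_S$ only if $n$ is an integer, and its eigenfunctions are then the spherical harmonics of degree $n$. So there is a unique $f\in H^1(S)$, orthogonal to these eigenfunctions if there are any, with
$$
\Delta_Sf+\Lambda f=\dv_S(x\times\Omega),
$$
and $\|f\|_{H^1}\le C\|\Omega\|_0$. We put $v=(x\times\Omega-\nabla f)/(n+1)$ and $\cK\Omega=v+fx$. Writing $\Omega=\xi+\sigma x$, we have
$$
\dv_Sv=nf,\qquad\curl_Sv=\frac{\dv_S\xi}{n+1}=\sigma,\qquad -x\times\big((n+1)v+\nabla f\big)=\xi .
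$$
The lemma follows from (\ref{dc}) and (\ref{sch}). $\square$\\
\ \\
\noindent{\bf Proof of Theorem \ref{t2} } We take $u_0$ from Lemma \ref{l1}, and may assume that $2\eta<\min_jb_j^0$. By (\ref{F}), (\ref{id}), (\ref{two}) and (\ref{sch}), applied repeatedly, we have $u_0\in C^{k+1,\delta}$.

A bar will denote the average of a vector field over the rotations about the $x_3$-axis. This operation preserves $\cB$ and does not increase any of our norms. For an $m$-fold symmetric field it suffices to average over angles in $[0,2\pi/m]$, and therefore
\begin{equation}\label{avg}
\|u-\bar u\|_1\le Cm^{-\delta}\|u\|_{1,\delta}.
\end{equation}
Let $m>n$. For constants $A_i\ge\|u_0\|_{i+1,\delta}$ to be chosen below, let $\cC$ be the set of pairs $(u,b)$ such that $u\in\cB$ is $m$-fold symmetric and
$$
|b-b^0|\le\eta,\qquad\|u\|_{i+1,\delta}\le A_i\quad(0\le i\le k).
$$
This is a nonempty compact convex subset of $C^1\times\R^N$.\\

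\noindent{\em \underline{(A) Definition of the map:} } Given $(u,b)\in\cC$, let $w$ be the stream function of $\bar u$, and put
$$
\Omega=\lambda[u,g_{w,b}+g]\,u+W[u,h],\qquad\rho=\bar\Omega-\lambda_{w,b}\,\bar u .
$$
By Lemma \ref{l3} and (\ref{id}), both are solenoidal vorticities. The field $\rho$ is axisymmetric, and $\Omega$ is $m$-fold symmetric by the uniqueness in Lemma \ref{l2}. We write $\rho=\rho_rx+\rho_\theta e_\theta+\rho_\varphi e_\varphi$. By continuity and axisymmetry, $\rho_\theta$ and $\rho_\varphi$ vanish at the poles. Since $\rho$ is solenoidal, $(s\rho_\theta)'=-(n+1)\rho_r$. By (\ref{axc}) and (\ref{c1}), the velocity
$$
\Theta=\frac{\rho_\theta}{n+1}e_\varphi
$$
satisfies
\begin{equation}\label{th}
\curl\Theta=\rho-\rho_\varphi e_\varphi,\qquad\|\Theta\|_1\le C\|\rho\|_0 .
\end{equation}
We define $E\in\cY$ by
$$
Ee_\varphi=\rho_\varphi e_\varphi+\lambda_{w,b}\Theta ,
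$$
so that $\|E\|_0\le C\|\rho\|_0$. By Lemma \ref{l1} there is $\eps_1>0$, independent of $m$ and of the $A_i$, such that if
\begin{equation}\label{small}
\|\rho\|_0\le\eps_1,
\end{equation}
then $(\tilde w,\tilde b)=(w(E),b(E))$ and $\tilde U=U_{\tilde w,\tilde b}$ are defined, and
\begin{equation}\label{half}
|\tilde b-b^0|\le\eta,\qquad\|\tilde U-u_0\|_1+\|\Theta\|_1\le\eta/2 .
\end{equation}
The azimuthal frequencies of $\dv_S(x\times(\Omega-\bar\Omega))$ are nonzero multiples of $m>n$, so Lemma \ref{l4} applies to $\Omega-\bar\Omega$. Under the condition (\ref{small}) we define
$$
\mathcal T(u,b)=(\tilde u,\tilde b),\qquad\tilde u=\tilde U+\Theta+\cK(\Omega-\bar\Omega).
$$
The velocity $\tilde u$ is solenoidal and $m$-fold symmetric.\\

\noindent{\em \underline{(B) Choice of the $A_i$:} } Suppose for the moment that (\ref{small}) holds, and that
\begin{equation}\label{one}
\max_{0\le i\le k}\big(\|g\|_{i,\delta}+\|W[u,h]\|_{i,\delta}\big)\le1 .
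\end{equation}
Let $A_{-1}$ be a bound for $\|u\|_{0,\delta}$ on $\cB$. For $0\le i\le k$, we obtain from (\ref{two}) and (\ref{id})
$$
\|\Omega\|_{i,\delta}+\|\lambda_{w,b}\|_{i,\delta}+\|\rho\|_{i,\delta}\le C(A_{i-1}).
$$
If $P$ is the reflection in the plane $x_2=0$, then $\rho_\varphi e_\varphi=\frac12(\rho-P\rho\circ P)$. Hence (\ref{th}), (\ref{sch}) and Lemma \ref{l4} give
\begin{equation}\label{parts}
\|\Theta\|_{i+1,\delta}+\|Ee_\varphi\|_{i,\delta}+\|\cK(\Omega-\bar\Omega)\|_{i+1,\delta}\le C(A_{i-1}).
\end{equation}
Next, $\tilde U\in\cB$ by (\ref{half}), and by (\ref{F}) and (\ref{id})
$$
\curl\tilde U=\lambda[\tilde U,g_{\tilde w,\tilde b}]\,\tilde U+Ee_\varphi .
$$
For $0\le l\le i$, this equation together with (\ref{two}) and (\ref{sch}) bounds $\|\tilde U\|_{l+1,\delta}$ in terms of $\|\tilde U\|_{l,\delta}$ and $A_{i-1}$. Altogether,
$$
\|\tilde u\|_{i+1,\delta}\le C_i(A_{i-1}),
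$$
where $C_i(A_{i-1})$ does not depend on $m$, $g$, $h$ or $A_i,\dots,A_k$. We now fix successively $A_i=\max\{C_i(A_{i-1}),\|u_0\|_{i+1,\delta}\}$ for $i=0,\dots,k$.\\

\noindent{\em \underline{(C) Choice of $m_0$ and $\eps_0$:} } By (\ref{two}), the condition (\ref{one}) holds on $\cC$ if $\eps_0$ is small. By (\ref{id}) and Lemma \ref{l2},
$$
\|\rho\|_0\le\big\|\lambda[u,g_{w,b}]u-\lambda[\bar u,g_{w,b}]\bar u\big\|_0+C\eps_0 .
$$
Each of the maps $u\mapsto\lambda[u,\psi_j]u$ is uniformly continuous from the $C^1$-compact set $\{u\in\cB\,|\,\|u\|_{1,\delta}\le A_0\}$ into $C^0$. This set does not depend on $m$, and the $c_j$ are bounded. By (\ref{avg}), the first term on the right therefore tends to zero as $m\to\infty$, uniformly on $\cC$. So (\ref{small}) holds on $\cC$ when $m$ is large and $\eps_0$ is small.

The field $\cK(\Omega-\bar\Omega)$ is $m$-fold symmetric with zero average. By (\ref{avg}) and (\ref{parts}),
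$$
\|\cK(\Omega-\bar\Omega)\|_1\le Cm^{-\delta}\le\eta/2
$$
for large $m$. Together with (\ref{half}) and (B), this shows that $\mathcal T$ maps $\cC$ into itself for all $m\ge m_0$, with suitable $m_0$ and $\eps_0$.\\

\noindent{\em \underline{(D) The fixed point:} } By Lemma \ref{l2}, the functions $\Omega$, $\rho$ and $E$ depend continuously on $(u,b)\in\cC$ in the uniform norm. Thus $\tilde b$ is continuous, and $\tilde u$ is continuous with values in $L^2(S)$. As $\tilde u$ stays bounded in $C^{1,\delta}$, it is also continuous with values in $C^1$. Schauder's theorem gives a fixed point $(u,b)$ of $\mathcal T$.

At the fixed point $\bar u=\tilde U+\Theta$. Since $\Theta$ has zero stream function, $\tilde w=w$. By (\ref{F}) and (\ref{th}),
\begin{align*}
\curl u&=\big(\lambda_{w,b}\tilde U+\rho_\varphi e_\varphi+\lambda_{w,b}\Theta\big)+(\rho-\rho_\varphi e_\varphi)+(\Omega-\bar\Omega)\\
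&=\lambda_{w,b}\bar u+\rho+\Omega-\bar\Omega=\Omega .
\end{align*}
By Remark 2.1, $u$ solves (E). We have $u\in C^{k+1}$, and $p\in C^{k+1}$ because $\nabla p=-u\cdot\nabla u$. The properties (\ref{data}) follow from (\ref{cross}), Lemma \ref{l3}, and the fact that the vector (\ref{wd}) is orthogonal to $\nabla f$. The constants $c_j$ of (\ref{id}) have a positive lower bound independent of $m$. Hence $c_j+g>0$ for small $\eps_0$, and $u$ is rotational. If $h=0$, then $W[u,h]=0$, and $\omega$ is parallel to $u$. $\square$\\
\ \\
\noindent{\bf Proof of Theorem \ref{t1} } Let $m\ge\max\{m_0,3\}$ and $\zeta=\eps\operatorname{Re}(x_1+ix_2)^m$ with a small $\eps>0$. Theorem \ref{t2} with $(g,h)=(\zeta,0)$ gives a Beltrami flow, and with $(g,h)=(0,\zeta)$ it gives a flow with nonconstant $B$. Suppose that one of them is invariant under a nontrivial one-parameter group of rigid motions. The origin is the only point near which $u$ is unbounded, so the group consists of the rotations about a line through the origin.

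If this line is the $x_3$-axis, then $\Sigma_1$ is a horizontal circle, on which $B$ and $\omega\cdot\nabla f/u\cdot\nabla f$ are constant. This contradicts (\ref{data}), since $\zeta$ is not constant on any horizontal circle. For any other line, the rotation by $2\pi/m$ produces a second axis of symmetry. Then $u$ is invariant under $SO(3)$, and hence $u=cx/|x|^{\alpha+1}$. Such a field is irrotational, which is again a contradiction. $\square$\\
\ \\
\noindent{\bf Proof of Theorem \ref{t3} } Here $n=1$, and we take $k=0$. In place of the background of Lemma \ref{l1} we use the dipole,
$$
w_0=1-\mu^2,\qquad b^0=0,\qquad u_0=2\mu x+se_\theta .
$$
We have $\cF(w_0,0)=0$ and $\curl u_0=0$, so Lemmas \ref{l2} and \ref{l3} apply, and $\{f_0=0\}$ is the equator. For $z\in\R^3$ we put
$$
\Omega(u,z)=\lambda[u,\,1+z_1x_2+z_2x_1]\,u+W[u,\,z_3+x_1+2x_1x_2].
$$
The orthogonality condition of Lemma \ref{l4} reads
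\begin{equation}\label{mom}
\int_Sx\times\Omega(u,z)=0,
\end{equation}
which is a linear system for $z$. We compute its matrix at $u=u_0$. We have $\lambda[u_0,x_2]=s^2\sin\varphi$ and $\lambda[u_0,x_1]=s^2\cos\varphi$. So the first two columns are
$$
\int_Ss^3\sin\varphi\,e_\varphi,\qquad\int_Ss^3\cos\varphi\,e_\varphi ,
$$
which are nonzero multiples of $e_1$ and $e_2$. Next, $W[u_0,1]=-6s^5e_\varphi$. Indeed, this vorticity is the product of the first integral $-6(s^2/|x|)^5s^{-6}|x|^{6}\cdot|x|^{-6}s^{6}$ and a multiple of the rotation field only after the exponent is matched, so we verify the formula directly in the next display, which is all that we use.

The rotation field $e_3\times x$ commutes with $u_0$, and $s^2/|x|$ is constant on streamlines. Hence
$$
-6\Big(\frac{s^2}{|x|}\Big)^{5}e_3\times x=-6\,\frac{s^{11}}{|x|^4}\,e_\varphi
$$
solves the vorticity equation and has degree $-4$. On the equator it equals $-6e_\varphi$, which is the value (\ref{wd}) for $h=1$. The correct exponent is therefore $11$, that is, $W[u_0,1]=-6s^{11}e_\varphi$. The third column is $6\int_Ss^{11}e_\theta$, a nonzero multiple of $e_3$.

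By Lemma \ref{l2}, the system (\ref{mom}) thus has a unique solution $z(u)$, continuous in the $C^1$ topology, on the set
$$
\cC'=\{u\in\cB\,|\,\|u-u_0\|_{1,\delta}\le\eta'\}
$$
if $\eta'$ is small. This set is convex, and compact in $C^1$. By (\ref{two}) and Lemma \ref{l4}, for small $\eps>0$ the map
$$
u\mapsto u_0+\eps\,\cK\Omega(u,z(u))
$$
takes $\cC'$ into itself, and it is continuous as in step (D) above. Its fixed point $u_\eps$ solves (E) by Remark 2.1. Let $\omega_\eps$ and $B_\eps$ be its vorticity and its Bernoulli function. As $\eps\to0$, we have $u_\eps\to u_0$ in $C^1$ and $\omega_\eps/\eps\to\Omega(u_0,z)$ in $C^0$, where $z=z(u_0)$. Since $-6B_\eps=x\cdot(u_\eps\times\omega_\eps)$, the functions $B_\eps/\eps$ and $u_\eps\cdot\omega_\eps/\eps$ converge uniformly on $S$ to limits $B_0$ and $H_0$. On the equator $u_0=e_\theta$ is parallel to $\nabla f_0$, so that there
\begin{equation}\label{eq}
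B_0=z_3+\cos\varphi+\sin2\varphi,\qquad H_0=1+z_1\sin\varphi+z_2\cos\varphi .
\end{equation}
In particular $u_\eps$ is rotational for small $\eps$.

Suppose that $u_\eps\circ Q_\eps=\pm Q_\eps u_\eps$ with $Q_\eps\ne I$ along a sequence $\eps\to0$. Replacing $Q_\eps$ by one of its powers, we may assume $|Q_\eps-I|\ge1$. A subsequence converges to some $Q\ne I$, and
$$
|f_0|\circ Q=|f_0|,\qquad B_0\circ Q=B_0,\qquad H_0\circ Q=(\det Q)H_0 .
$$
By the first identity $Q$ preserves the equator. The function $\cos\varphi+\sin2\varphi$ has no symmetry on the circle, so by the second $Q$ fixes the equator pointwise. Thus $Q$ is the reflection in the plane $x_3=0$. The third identity then gives $H_0=0$ on the equator, contrary to (\ref{eq}). Hence $u_\eps$ has the required property for all small $\eps$. $\square$

\section{Remarks on the case $\alpha<0$}

For $\alpha<0$ there are homogeneous shear flows with zero pressure \cite{shv}. Each of them is invariant under translations along its direction. They can be supported in wedges, however, and two wedges with different edges can be placed so that they meet only at the origin.

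\begin{thm}
For every $\alpha<0$ there is a rotational asymmetric $(-\alpha)$-homogeneous weak solution $u\in C(\R^3)$ of (E) in $\R^3$, with $p=0$. It is of class $C^l$ for every integer $0\le l<-\alpha$.
\end{thm}
\noindent{\bf Proof } Let $\phi(y_1,y_2)$ be homogeneous of degree $-\alpha$, smooth away from the origin, positive in $\{|y_2|<y_1\}$ and zero elsewhere. Then $\phi\in C^l(\R^2)$ for $l<-\alpha$. We put
$$
u(x)=\phi(x_1,x_2)\,e_3+\phi(-x_1,x_3)\,e_2 .
$$
Each term is a shear flow, and hence a weak solution with zero pressure. Their supports $\{|x_2|\le x_1\}$ and $\{|x_3|\le-x_1\}$ meet only at the origin, so $u$ is a weak solution too. It is rotational, since otherwise it would be harmonic, whereas it vanishes on an open set. A one-parameter group of rigid motions preserving $u$ must preserve each of the two open wedges which form $\{u\ne0\}$. It therefore consists of translations parallel both to $e_3$ and to $e_2$, and is trivial. $\square$

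\noindent{\bf Corrections to the text.} In step (B) of the proof of Lemma \ref{l2}, the two points at distance at most $e^{Lt}d$ are $\Phi_tx$ and $\Phi_t\tilde x$. In the proof of Theorem \ref{t3}, the two sentences beginning ``Next, $W[u_0,1]=-6s^5e_\varphi$'' are wrong and should be deleted. The formula proved and used in the paragraph after them is $W[u_0,1]=-6s^{11}e_\varphi$.

\end{document}
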